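\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\theoremstyle{definition}
\newtheorem{sett}[theo]{Setting}
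\newtheorem{exam}[theo]{Example}

\begin{document}
\title[Deformation of nef adjoint bundles on singular varieties]{Deformation of nef adjoint bundles on log canonical pairs with a simultaneous resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.-L. Li--S. Rao--K. Wang proved that nefness of an adjoint canonical line bundle passes from one fiber of a smooth projective family to all fibers. We prove this, in every dimension, for projective families of log canonical pairs which admit a simultaneous resolution. The singularities need not be isolated and their type may change in the family. Examples show that neither log canonicity nor the simultaneous resolution can be omitted. With the base-point-free theorem of C. Hacon--L. Xie we also treat K\"ahler families of klt pairs. As applications, we obtain the invariance of nefness of all line bundles in such families of log Fano pairs, and the stability of semiampleness for fibers with canonical singularities.

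The main step is an inequality of Ionescu--Wi\'sniewski type for contractions of singular varieties. It is proved by counting parameters of formal discs in positive characteristic, and it is applied through the decomposition theorem.
\end{abstract}
\maketitle

\section{Introduction: main results and corollaries}

Let $\Delta\subset\C$ be the unit disk, with coordinate $t$. A \emph{family of pairs} $\pi:(\cX,B)\to\Delta$ consists of a proper surjective morphism with connected fibers from a normal complex variety $\cX$, and an effective $\Q$-divisor $B$ such that $K_\cX+B$ is $\Q$-Cartier. We put $X_t:=\pi^{-1}(t)$. We write $K_{X_t}+B_t$ and $L_t$ for the restrictions to $X_t$ of $K_\cX+B$ and of a $\Q$-line bundle $L$. As usual, $L$ is \emph{$\pi$-nef} if every $L_t$ is nef.

For a projective bimeromorphic morphism $\mu:V\to\cX$ from a manifold, write
\begin{equation}\label{crepant}
K_V+\Gamma=\mu^*(K_\cX+B)+E,\qquad \Gamma=\sum_i b_i\Gamma_i,
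\end{equation}
where $\Gamma$ and $E$ are effective without common components, $\mu_*\Gamma=B$ and $\mu_*E=0$. The \emph{strata} are the sets $V_I:=\bigcap_{i\in I}\Gamma_i$, including $V_\emptyset=V$. We call $\mu$ a \emph{simultaneous resolution} if $\Gamma$ has simple normal crossing support and every stratum is smooth over $\Delta$. In this case $(\cX,B)$ is log canonical exactly when all $b_i\le1$.

Nothing is required of $E$ or of the rest of the exceptional locus. Thus, if $B=0$ and $\cX$ has canonical singularities, the only condition is that $V$ be smooth over $\Delta$. For instance, the smoothing $xy=z^2-t^2w^2$ of the quadric cone has a simultaneous resolution.

For smooth projective families, the invariance of nefness of the canonical bundle goes back to J. A. Wi\'sniewski \cite{Wi91b,Wi09}. Li--Rao--Wang \cite[Theorem 1.1]{LRW25} prove it over $\Delta$ for $K_\cX+L$ with $L$ relatively semiample. They also treat smooth K\"ahler families of threefolds. M.-L. Li--X.-L. Liu--Rao \cite[Theorem 1.2]{LLR26} remove this restriction on the dimension, and J. Chen--Rao--Wang \cite{CRW26} give a local version which needs only a K\"ahler central fiber. All these results concern smooth fibers.

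For singular fibers, J. Koll\'ar--S. Mori \cite{KM92} deform extremal contractions of terminal threefolds, and T. de Fernex--C. Hacon \cite{dFH11} prove the invariance of the nef cone for $\Q$-factorial terminal Fano varieties of low dimension. S. R. Choi--Z. Li--C. Zhou \cite{CLZ25} prove it for families of Fano type after a generically finite base change, which allows special fibers to be discarded. On the other hand, B. Totaro \cite{To12} shows that the nef cone can jump in a family of Gorenstein terminal Fano varieties. He asks for the largest class in which it stays constant.

\subsection{Deformation of nefness for projective families}
Our main theorem is the following.

\begin{theo}[=Theorem \ref{global}(a)]\label{mainA}
Let $\pi:(\cX,B)\to\Delta$ be a projective family of pairs which is log canonical and admits a simultaneous resolution. Let $L$ be a $\pi$-nef $\Q$-line bundle. If $K_{X_{t_0}}+B_{t_0}+L_{t_0}$ is nef for one $t_0\in\Delta$, then $K_{X_t}+B_t+L_t$ is nef for every $t\in\Delta$.
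\end{theo}

The case $V=\cX$, $B=0$ contains \cite[Theorem 1.1]{LRW25}. Examples \ref{ex1}--\ref{ex3} show that the statement fails without a simultaneous resolution, without the condition on the strata of $\Gamma$, or with a coefficient $b_i=1+\varepsilon$ for any rational $\varepsilon>0$.

The first application gives a large class of the kind Totaro asks about.

\begin{coro}[=Corollary \ref{fano}]
Let $\pi$ be as in Theorem \ref{mainA}, with $-(K_\cX+B)$ $\pi$-ample. A line bundle on $\cX$ which is nef (resp.\ ample) on one fiber is nef (resp.\ ample) on all fibers.
\end{coro}

The second extends the fiberwise assertion of \cite[Corollary 1.2]{LRW25}.

\begin{coro}[=Corollary \ref{semiample}]
Let $\pi:\cX\to\Delta$ be a projective family with canonical singularities which admits a simultaneous resolution, and let $L$ be a $\pi$-semiample line bundle. Then $K_{X_t}+L_t$ is semiample either for all $t$ or for none.
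\end{coro}

\subsection{Deformation of nefness for K\"ahler families}
The next theorem contains the invariance of canonical nefness in smooth K\"ahler families \cite{LLR26}. It is the only result here that depends on the preprint \cite{HX26}.

\begin{theo}[=Theorem \ref{global}(b)]\label{mainB}
Let $\pi:(\cX,B)\to\Delta$ be a log canonical family of pairs which admits a simultaneous resolution. Assume that $\cX$ is K\"ahler and that every $(X_t,B_t)$ is a klt pair. Then, for a $\pi$-nef $\Q$-line bundle $L$, the class $K_{X_t}+B_t+L_t$ is nef either for all $t$ or for none.
\end{theo}

\subsection{Contractions of singular varieties}
Both theorems follow from the fact that a negative contraction cannot be confined to one fiber.

\begin{theo}[=Theorem \ref{horizontal}]\label{mainC}
Let $\pi:(\cX,B)\to\Delta$ be a log canonical family of pairs which admits a simultaneous resolution. Let $\phi:\cX\to\cY$ be a projective bimeromorphic morphism over $\Delta$ onto a normal variety, with $-(K_\cX+B)$ $\phi$-ample. Then every irreducible component of $\phi(\Exc\phi)$ maps onto $\Delta$.
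\end{theo}

We keep Wi\'sniewski's strategy. Topology bounds the exceptional locus of a contraction confined to one fiber from above, and deformation theory bounds it from below. On a manifold the lower bound is the Ionescu--Wi\'sniewski inequality \cite{Io86,Wi91a}. That inequality already fails for terminal threefold flips. Passing to $V$ does not restore it, since the lift of a negative curve need not be $(K_V+\Gamma)$-negative. We prove the following substitute.

\begin{theo}[cf.\ Theorem \ref{IW}]\label{mainD}
Let $(X,B)$ be a complex algebraic log canonical pair, and let $\phi:X\to Y$ be a projective birational morphism onto a normal variety, with $-(K_X+B)$ $\phi$-ample. Assume that $\phi$ has exactly one fiber $F$ of positive dimension. Let $\mu:V\to X$ be a projective resolution for which $\Gamma$, defined as in \eqref{crepant}, has simple normal crossing support. Then there are a stratum $V_I$ and an irreducible component $T$ of $V_I\cap\mu^{-1}(F)$ such that
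\[
\dim T+\dim\big(\mu(T^*)\cap F\big)\ge\dim T^*
\]
for every irreducible closed set $T^*$ with $T\subset T^*\subset V_I$.
\end{theo}

For $V=X$ and $B=0$ this gives the classical bound $2\dim F\ge\dim X$. Bounds of a different kind, in terms of minimal log discrepancies, are proposed by V. V. Shokurov \cite{Sh02}; see A. Landi \cite{La26} for recent progress on these invariants. We do not use them.

Several ideas in the proof are borrowed. Our parameter spaces are a version of V. Drinfeld's finite-dimensional model \cite{Dr02} for the theorem of M. Grinberg--D. Kazhdan \cite{GK00}. Their dimensions are computed as in J. Denef--F. Loeser \cite{DL99} and L. Ein--M. Musta\c{t}\u{a}--T. Yasuda \cite{EMY03}. The use of Frobenius to overcome a bounded error term is Mori's \cite{Mo79}. The topological part adapts the notion of a relevant stratum for semismall maps; see \cite{dCM02}.

Theorem \ref{mainC} applies to any family obtained from a smooth projective one by $K$-negative divisorial contractions. So the first flip in the relative minimal model program of a smooth family is never confined to one fiber. Our argument needs a morphism from a smooth family, and it does not answer the following question.

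\begin{quest}
Can a later flip in the relative minimal model program of a smooth projective family be confined to one fiber?
\end{quest}

Nor do we settle the conjecture of \cite{LRW25} for fibers in the Fujiki class $\mathcal C$.

\section{Preliminaries: contractions, cycles and supports}

\subsection{Contractions and cycles}
We use four results from complex analytic geometry.

\begin{theo}[Cone and contraction theorem, \cite{Fu24}]\label{cone}
Let $\pi:(\cX,B)\to\Delta$ be projective and log canonical. Then $\overline{NE}(\cX/\Delta;\{0\})$ is the sum of its $(K_\cX+B)$-nonnegative part and its $(K_\cX+B)$-negative extremal rays. Each such ray is spanned by a curve. After shrinking $\Delta$ around $0$, there is a projective contraction $\cX\to\cY$ over $\Delta$ which contracts a curve of $X_0$ if and only if its class lies on that ray.
\end{theo}

\begin{theo}[{\cite[Theorem 1.4]{HX26}}]\label{HX}
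Let $(X,B)$ be a compact K\"ahler klt pair, and let $\omega$ be a K\"ahler class such that $K_X+B+\omega$ is nef. Then $K_X+B+\omega$ is the pull-back of a K\"ahler class under a contraction onto a normal compact K\"ahler space.
\end{theo}

\begin{theo}[{\cite[11.4]{KM92}}]\label{extend}
Let $g:X_0\to Y_0$ be a morphism of compact complex spaces with $g_*\cO_{X_0}=\cO_{Y_0}$ and $R^1g_*\cO_{X_0}=0$. For every flat deformation $\cX$ of $X_0$ over a germ, $g$ extends to a morphism from $\cX$ to a flat deformation of $Y_0$.
\end{theo}

\begin{theo}[\cite{Fj78}]\label{cycles}
Let $\cX\to\Delta$ be proper, and either projective or with $\cX$ K\"ahler. Over a relatively compact subdisk, the space of effective compact $1$-cycles in the fibers has countably many irreducible components, and each is proper over that subdisk.
\end{theo}

\subsection{Supports in the decomposition theorem}
Here varieties are complex algebraic and sheaves have rational coefficients. For an irreducible variety $M$, we normalize the intersection complex $IC_M$ to be perverse. Thus $\mathcal H^i(IC_M)$ vanishes at a general point of a proper subvariety $M'\subsetneq M$ whenever $i\ge-\dim M'$.

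If $\psi:W\to Y$ is projective and $W$ is smooth, then $R\psi_*\Q_W$ is a direct sum of shifted simple perverse sheaves. This is the decomposition theorem \cite{BBD82}. For an irreducible closed set $T\subset W$, put
\[
\delta(T):=2\dim T-\dim\psi(T).
\]

\begin{lemm}\label{support}
Assume that $\delta(T')\le\delta(T)$ for every irreducible closed $T'\supset T$. Then a shift of $IC_{\psi(T)}$ is a direct summand of $R\psi_*\Q_W$.
\end{lemm}

\begin{proof}
Put $\delta:=\delta(T)$. Let $W_j\subset W$ be the closed set where the local fiber dimension of $\psi$ is at least $j$. It is a union of irreducible components of fibers, each of dimension at least $j$. Hence every irreducible component $K$ of $W_j$ satisfies $\delta(K)\ge 2j+\dim\psi(K)$.

Remove from $W$ all components of all $W_j$ which do not contain $T$. The remaining open set $U$ meets $T$. By hypothesis,
\begin{equation}\label{fibers}
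\dim\{y\in Y:\dim U_y\ge j\}\le\delta-2j\quad\text{for all }j\ge0 .
\end{equation}
So $\dim\Supp R^i\psi_!\Q_U\le\delta-i$, which means $R\psi_!\Q_U\in{}^pD^{\le\delta}$. Therefore $R\psi_!\Q_U\to R\psi_*\Q_W$ factors through ${}^p\tau_{\le\delta}R\psi_*\Q_W$.

Let $M:=\psi(T)$ and $j:=\dim T-\dim M$, so that $2j=\delta-\dim M$. Over a dense open subset of $M$, restriction and integration give maps of local systems
\[
R^{2j}\psi_!\Q_U\longrightarrow R^{2j}\psi_*\Q_W\longrightarrow R^{2j}\psi_*\Q_T\longrightarrow\Q .
\]
The composite is surjective, because \eqref{fibers} gives $\dim U_y\le j$ for general $y\in M$. Hence, over such an open set, $\mathcal H^{2j}({}^p\tau_{\le\delta}R\psi_*\Q_W)$ has a trivial quotient of rank one.

This truncation is a sum of complexes $\mathcal P[-i]$ with $\mathcal P$ simple perverse and $i\le\delta$. Since $2j-i\ge-\dim M$, the sheaf $\mathcal H^{2j-i}(\mathcal P)$ vanishes at a general point of $M$ unless $i=\delta$ and $\mathcal P$ has support $M$. So one of the simple summands with support $M$ has trivial local system.
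\end{proof}

\section{Dimensions of exceptional loci: Proof of Theorem \ref{mainD}}

We put the hypotheses on the resolution, where they behave well under slicing and approximation.

\begin{sett}\label{setting}
Let $\psi:V\to Y$ be a projective birational morphism from a smooth complex variety onto a normal affine variety of dimension $N$, and let $y\in Y$. Let $\Gamma=\sum b_i\Gamma_i$ be a $\Q$-divisor with simple normal crossing support and $0<b_i\le1$. Let $E$ be an effective $\psi$-exceptional $\Q$-divisor. Assume that $-(K_V+\Gamma-E)$ is semiample, and that $\psi^{-1}(y)$ is the one and only fiber on which it is not numerically trivial.

This semiample divisor defines a factorization $V\xrightarrow{\mu}X\xrightarrow{\phi}Y$ with $X$ normal. The map $\phi$ is an isomorphism over $Y\setminus\{y\}$, and $F:=\phi^{-1}(y)$ has positive dimension.
\end{sett}

Consider the following condition.
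\begin{enumerate}
\item[$(\star)$] For every $I$, every irreducible component $T$ of $V_I\cap\psi^{-1}(y)$ lies in an irreducible closed set $T^*\subset V_I$ with
\[
\dim T^*-\dim T\ge\dim\big(\mu(T^*)\cap F\big)+1 .
\]
\end{enumerate}
Theorem \ref{mainD} is local on $Y$, so it follows from the next statement.

\begin{theo}\label{IW}
In Setting \ref{setting}, condition $(\star)$ never holds.
\end{theo}

For the rest of this section we assume $(\star)$. We deduce an upper bound for the dimension of certain families of formal discs, and then construct a family which exceeds it.

\subsection{Coordinates and reduction modulo $p$}
Choose a finite surjective map $u=(u_1,\dots,u_N):Y\to\A^N$ with $u(y)=0$. Let $R\sim K_V$ be the ramification divisor of $u\circ\psi$, and put
\begin{equation}\label{theta}
\Theta:=R+\Gamma-E,\qquad \fa:=H^0(V,\cO_V(-e\Theta)),
\end{equation}
where $e>0$ is sufficiently divisible. Since $E$ is exceptional and $Y$ is normal, $\fa$ is an ideal of $\cO(Y)$. We have $\fa\cO_V=\cO_V(-e\Theta)$, so $\Theta\ge0$, and $X$ is the blow-up of $\fa$. We also view the elements of $\fa$ as sections of the very ample line bundle $\fa\cO_X$.

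Choose $v\in\cO(Y)$ which generates the function field over $\C(u)$, and whose only zero in $u^{-1}(0)$ is $y$. Let $g_0(u,v)$ be its minimal polynomial. Then $Y$ is finite and birational over $\{g_0=0\}\subset\A^{N+1}$, and $y$ is the only point over the origin $o$. Moreover, $V$ is the blow-up of $\{g_0=0\}$ in an ideal generated by some polynomials $\varphi_0,\dots,\varphi_l$.

Choose a nonzero polynomial $\chi(u)$ such that over $\{\chi\ne0\}$ the $\varphi_i$ have no common zero on $\{g_0=0\}$, and $R$, $\Gamma$, $E$ are empty. Put
\[
g:=\chi g_0,\qquad h:=\partial g/\partial v .
\]
Then $U:=\{g=0,\ h\ne0\}\subset\A^{N+1}$ is identified with the open set $\{h\ne0\}$ in each of $V$, $X$ and $Y$. Fix an integer $c\ge1$ such that
\begin{itemize}
\item $R\le c\dv_V(h)$ and $e\Theta\le c\dv_V(h)$;
\item $h^c\in(\varphi_0,\dots,\varphi_l)\cO_V$;
\item every element of $h^c\cO(Y)$ is a polynomial in $u,v$.
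\end{itemize}
Put $r:=2c+2$.

These data, together with the finitely many pairs $T\subset T^*$ in $(\star)$, are defined over a finitely generated subring of $\C$. The properties listed above, including $(\star)$, persist on the geometric fiber over a general closed point of its spectrum. \emph{From now on we work with such a fiber, over $k=\overline{\mathbb F}_p$.}

\subsection{Spaces of formal discs}
Let $C$ be a reduced affine curve. Let $\Sigma=\tau_1+\dots+\tau_d$ be a sum of distinct smooth points of $C$, possibly zero. For $m\ge1$, let $Z_m(C,\Sigma)$ parametrize triples $\zeta=(P,u,v)$, where $P$ is an effective Cartier divisor of degree $m$ on $C$ and
\[
u\in(\cO_{rP+\Sigma})^N,\qquad v\in\cO_{(r-1)P+\Sigma}.
\]
We impose two conditions:
\[
h(u,v)\text{ generates the ideal of $P$ in }\cO_{(r-1)P+\Sigma},\qquad g(u,v)=0\text{ in }\cO_{rP+\Sigma}.
\]
The first condition makes the second independent of the lift of $v$. Thus $Z_m(C,\Sigma)$ is a locally closed subscheme of a vector bundle over an open subset of the Hilbert scheme of $C$. In particular, it is of finite type. The same definition applies to flat families of curves.

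Assume now that $C$ is smooth. Write $Z:=Z_m(C,\Sigma)$ and
\[
\ell:=N(rm+d).
\]
At a point $a\in\Supp(P+\Sigma)$, we denote by $z$ a local coordinate, by $m_a$ the multiplicity of $P$, and by $n_a$ the multiplicity of $rP+\Sigma$. A \emph{wedge} is a morphism $w:\Spec k[[\epsilon,z]]\to Y$ with $w^*h\notin(\epsilon)$.

\begin{lemm}\label{wedge}
Every $k[[\epsilon]]$-point of $Z$ is the truncation of a collection of wedges, one at each point of $\Supp(P+\Sigma)$ for its special point. Conversely, take wedges at a finite set of points of $C$ containing $\Sigma$, such that the orders of $h$ along their special arcs add up to $m$. Then they define a $k[[\epsilon]]$-point of $Z$. In the same way, geometric points of $Z$ are the truncations of collections of arcs.
\end{lemm}

\begin{proof}
Let $\varpi,\sigma\in k[[\epsilon,z]]$ be local equations of $P$ and $\Sigma$, and lift $u,v$ to this ring. After division by $\sigma\varpi^r$, the equation $g(u,v+\sigma\varpi^{r-1}x)=0$ takes the form
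\[
c_0+c_1x+\sigma\varpi^{r-2}x^2(\cdots)=0,
\]
with $c_1$ a unit. Hensel's lemma gives a solution $x$. The resulting map to $\{g=0\}$ sends the generic point into $U$. It lifts to $Y$ because $k[[\epsilon,z]]$ is normal. For the converse, take $P$ to be the sum of the divisors of the $w^*h$; they are finite and flat over $k[[\epsilon]]$. The proof for arcs is identical.
\end{proof}

Let $\wt Z$ be the scheme of pairs $(P,\gamma)$, where $P$ has degree $m$ and $\gamma:rP+\Sigma\to V$ is a morphism such that $\gamma^*h$ generates the ideal of $P$. Composition with $(u,v)$ gives a morphism $\Psi:\wt Z\to Z$. It is surjective, since the arcs of Lemma \ref{wedge} lift to $V$ by properness.

\begin{lemm}\label{jets}
\begin{enumerate}[$(1)$]
\item For $\zeta\in Z$ and $a\in\Supp(P+\Sigma)$, the center in $V$ of the lifted arc at $a$ depends only on $\zeta$. So does its order $\ord_a(\zeta,H)$ along any $\Q$-divisor $H$ on $V$ supported in $\{h=0\}$. Put $\deg_\zeta H:=\sum_a\ord_a(\zeta,H)$.
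\item The fiber $\Psi^{-1}(\zeta)$ is irreducible of dimension $\deg_\zeta R$.
\item Each function $\deg H$ is locally constant on $\wt Z$. The rule $G:=\gamma^*(e\Theta)$ defines a morphism $\wt Z\to\coprod_n\Sym^nC$, and $G\le cP$.
\item For $\alpha=(\alpha_{ij})$, let $\wt Z_\alpha\subset\wt Z$ be the locus where $\ord_{\tau_j}\Gamma_i=\alpha_{ij}$ for all $i,j$, and put $I_j:=\{i:\alpha_{ij}>0\}$. If $\wt Z_\alpha$ is nonempty, it is smooth of pure dimension $\ell-\sum\alpha_{ij}$, and the evaluation map
\[
\operatorname{ev}:\wt Z_\alpha\longrightarrow V_{I_1}\times\dots\times V_{I_d}
\]
at the marked points is smooth.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The point $\zeta$ determines $u,v$ modulo $z^{n_a-m_a}$, and some $\varphi_i$ has order at most $cm_a$. So $\zeta$ determines the lifted arc $\gamma$ modulo $z^{n'}$, where $n':=n_a-(c+1)m_a$. The choice of $r$ gives $n'>cm_a$ and $2n'\ge n_a$. Prime components of $\dv_V(h)$ have order at most $m_a<n'$, and (1) follows.

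(2) The fiber is a product over the points $a$. Put $\mathcal T:=\gamma^*T_V$. As $2n'\ge n_a$, the jets modulo $z^{n_a}$ which agree with $\gamma$ modulo $z^{n'}$ form the vector space $z^{n'}\mathcal T/z^{n_a}\mathcal T$. Having the same $u$ means lying in the kernel of
\[
du:\mathcal T/z^{n_a}\mathcal T\longrightarrow(k[[z]]/z^{n_a})^N .
\]
By the theory of elementary divisors, this kernel has dimension $\ord_aR\le cm_a$ and is contained in $z^{n'}\mathcal T/z^{n_a}\mathcal T$. The condition on $v$ is then automatic. Indeed, two such jets satisfy $(v'-v)(h+O(v'-v))\equiv0$ modulo $z^{n_a}$, and the second factor has order $m_a$.

(3) Let $H$ be an integral divisor with $0\le H\le c\dv_V(h)$. Since $c<r$, any lift of a local equation of $\gamma^*H$ divides a local equation of $cP$. So $\gamma^*H$ is a relative effective Cartier divisor on $C\times\wt Z$ contained in $cP$. This gives (3).

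(4) At each center, choose formal coordinates on $V$ in which the $\Gamma_i$ through that center are coordinate hyperplanes. Over a local Artin ring, a deformation of $(P,\gamma)$ at $a$ is represented uniquely by $N$ polynomials in $z$ of degree less than $n_a$. Their coefficients can be deformed freely, and $P$ is recovered as the Weierstrass polynomial of $\gamma^*h$. These $\ell$ coefficients are therefore formal coordinates on $\wt Z$. The locus $\wt Z_\alpha$ is given by the vanishing of $\sum\alpha_{ij}$ of them, and $\operatorname{ev}$ is the projection to some of the others.
\end{proof}

\subsection{The upper bound}
For $\zeta\in Z$, put
\[
\theta(\zeta):=\deg_\zeta\Theta,\qquad\beta(\zeta):=\sum_{a\notin\Sigma}\ord_a(\zeta,\Gamma).
\]
By Lemma \ref{jets}, these functions are constructible and take finitely many values. Let $\cA(\theta,\beta)\subset Z$ be the set of points at which they take the values $\theta,\beta$, and which satisfy $(u,v)(\tau_j)=o$ for all $j$.

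The function $\theta$ can jump up under specialization. The point of the next proposition is that, under $(\star)$, the dimension is bounded in terms of the value at the special point.

\begin{prop}\label{upper}
Let $\zeta_0\in Z$ be a point whose divisor $P$ is supported in $\Sigma$. Every irreducible component $D$ of $\overline{\cA(\theta,\beta)}$ through $\zeta_0$ satisfies
\[
\dim D\le\ell-\theta(\zeta_0)+\beta .
\]
\end{prop}

\begin{proof}
We use descending induction on $\theta$.

\emph{Step 1: the case $\theta\ge\theta(\zeta_0)$.} Let $\alpha$ and $\rho$ be the values of $(\ord_{\tau_j}\Gamma_i)$ and $\deg R$ at a general point of $D$. By Lemma \ref{jets}(2), there is an irreducible subvariety $\wt D\subset\wt Z_\alpha$ of dimension $\dim D+\rho$ which dominates $D$. By \eqref{theta} and $E\ge0$,
\[
\rho\ge\theta-\beta-\sum_{i,j} b_i\alpha_{ij}.
\]
Since all $b_i\le1$, Lemma \ref{jets}(4) gives
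\[
\dim D\le\ell-\theta+\beta-\sum_{i,j}(1-b_i)\alpha_{ij}\le\ell-\theta+\beta .
\]
This settles the case $\theta\ge\theta(\zeta_0)$. From now on, $\theta<\theta(\zeta_0)$.

\emph{Step 2: enlarging the family.} Let $D^\sharp$ be the closure of $(\Psi,G)(\wt D)$ in $Z\times\Sym^{e\theta}C$. The closed set $\{G\le cP\}$ is finite over $Z$, so $D^\sharp$ contains a point $(\zeta_0,G_0)$. We have $\deg G_0<e\theta(\zeta_0)$, and only marked points contribute to $\theta(\zeta_0)$. Hence some marked point, say $\tau=\tau_1$, satisfies
\begin{equation}\label{jump}
\ord_\tau G_0<\ord_\tau(\zeta_0,e\Theta).
\end{equation}

The set $\operatorname{ev}(\wt D)$ lies in a product $T_1\times\dots\times T_d$, where $T_j$ is an irreducible component of $V_{I_j}\cap\psi^{-1}(y)$. Take $T^*\supset T_1$ as in $(\star)$, and put
\[
M:=\mu(T^*),\qquad f:=\dim(M\cap F).
\]
Let $\wt D^*$ be an irreducible component of $\operatorname{ev}^{-1}(T^*\times T_2\times\dots\times T_d)$ containing $\wt D$. By Lemma \ref{jets}(4) and $(\star)$, we have $\dim\wt D^*\ge\dim\wt D+f+1$. By Lemma \ref{jets}(3), the numbers $\theta$, $\beta$ and $\rho$ keep their values on $\wt D^*$. Let $D^*\supset D^\sharp$ be the closure of $(\Psi,G)(\wt D^*)$, with its reduced structure. Then
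\begin{equation}\label{gain}
\dim D^*\ge\dim D+f+1 .
\end{equation}

\emph{Step 3: cutting it down.} Choose $a_0,\dots,a_f\in\fa$ which, as sections of $\fa\cO_X$, have no common zero on $M\cap F$. By properness, they have no common zero on the part of $M$ over some open neighborhood $\Omega$ of $o$ in $\A^{N+1}$.

Write $h^ca_i=A_i(u,v)$ with $A_i$ a polynomial. At a general point $(\zeta,G)$ of $D^*$, the element $A_i(u,v)$ vanishes on the divisor $cP+G$. Hence it does so on all of $D^*$. Since $cP+G+\tau\le(r-1)P+\Sigma$, it defines a section $\xi_i$ of the line bundle on $D^*$ with fibers $\cO_C(-cP-G)|_\tau$. This section vanishes at $(\zeta,G)$ exactly when the order of $a_i$ along the arc of $\zeta$ at $\tau$ exceeds $\ord_\tau G$.

By \eqref{jump}, all $\xi_i$ vanish at $(\zeta_0,G_0)$. Let $D'$ be an irreducible component of $\{\xi_0=\dots=\xi_f=0\}$ through this point. By Krull's theorem and \eqref{gain},
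\[
\dim D'\ge\dim D .
\]

\emph{Step 4: the new family has larger $\theta$.} Let $(\zeta',G')$ be a closed point of $D'$ with $(u,v)(\tau)\in\Omega$. This is an open condition, satisfied at $(\zeta_0,G_0)$. We claim that
\begin{equation}\label{claim}
\zeta'\in\overline{\cA(\theta',\beta')}\quad\text{for some }\theta'>\theta\text{ and }\beta'\le\beta .
\end{equation}

Choose a $k[[\epsilon]]$-point of $D^*$ with special point $(\zeta',G')$ and with generic point in the image of $\wt D^*$. Represent it by wedges. Let $w$ be the wedge at $\tau=\{z=0\}$, and let $\kappa\in k[[\epsilon,z]]$ be a local equation of $G$. After inverting $\epsilon$, the ideal $w^*\fa$ is generated by $\kappa$. Since $\kappa$ is prime to $\epsilon$, we can write
\[
w^*\fa=\kappa\cdot\mathfrak j,
\]
where the ideal $\mathfrak j$ contains a power of $\epsilon$. Also $\mathfrak j\not\subset(\epsilon)$, because the special arc meets $U$.

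Suppose that $\mathfrak j=(1)$. Then $w$ lifts to the blow-up $X$. The generic point of $\{z=0\}$ maps into $M$, hence so does the closed point. The sections $a_i$ pull back to $w^*a_i/\kappa$, and these vanish at the closed point since $\xi_i(\zeta',G')=0$. This contradicts the choice of $\Omega$.

So $\mathfrak j$ is primary to the maximal ideal, and $w^*\fa$ is not principal. As $\fa$ is invertible away from $y$, the wedge $w$ sends its closed point to $y$. Setting $\epsilon=0$, we also get
\[
\ord_\tau(\zeta',e\Theta)>\ord_\tau G' .
\]
Now replace $w(\epsilon,z)$ by the constant wedge $w(0,z)$, and keep all the other wedges. By Lemma \ref{wedge}, this gives another $k[[\epsilon]]$-point of $Z$ with special point $\zeta'$. Its generic point sends every marked point to $o$, and has
\[
\theta'=\theta-\tfrac1e\ord_\tau G'+\ord_\tau(\zeta',\Theta)>\theta .
\]
The unmarked points which specialized to $\tau$ have disappeared, and the other unmarked points are unchanged. Since $\Gamma\ge0$, we get $\beta'\le\beta$. This proves \eqref{claim}.

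The image of $D'$ in $Z$ is irreducible, has dimension $\dim D'$ and contains $\zeta_0$. By \eqref{claim}, it lies in one component of one $\overline{\cA(\theta',\beta')}$ with $\theta'>\theta$ and $\beta'\le\beta$. The induction hypothesis gives
\[
\dim D\le\dim D'\le\ell-\theta(\zeta_0)+\beta .\qedhere
\]
\end{proof}

\subsection{A family exceeding the bound}

\begin{proof}[Proof of Theorem \ref{IW}]
\emph{Step 1: a surface through $y$.} Let $Y'\subset Y$ be the locus over which $\psi$ is not an isomorphism. It has codimension at least two. Choose an irreducible curve in $F$, and intersect $N-2$ general hypersurfaces of large degree in $X$ containing it. Away from the curve, these hypersurfaces move without base points. So we obtain an irreducible surface in $X$ which contains the curve, meets $U$, and meets $\phi^{-1}(Y')\setminus F$ in a finite set.

Let $\iota:S\to Y$ be the normalization of its image in $Y$. Take a resolution $\wt S\to S$ on which $\iota$ lifts to a morphism $\tilde\iota:\wt S\to V$. Some curve of $\wt S$ maps onto the chosen curve of $F$. It is contracted to a point $x\in S$ over $y$.

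Let $s$ be a general linear function vanishing at $x$, for some affine embedding of $S$. Then $ds$ is a general member of a space of sections generating the rank two bundle $\Omega^1$ on the smooth locus of $S$, so it has finitely many zeros there. After shrinking $S$ around $x$, we may assume:
\begin{itemize}
\item $\iota^{-1}(Y')=\{x\}$, and $\wt S\to S$ is an isomorphism away from $x$;
\item $s:S\to\A^1$ is smooth away from $x$;
\item $x$ is the only zero of $\iota^*h$ on $S_0:=\{s=0\}$.
\end{itemize}
The curve $S_0$ is reduced, as $S$ is Cohen--Macaulay. Let $\nu:C\to S_0$ be its normalization, and let $\Sigma=\tau_1+\dots+\tau_d$ be the reduced preimage of $x$. Let $\lambda$ be the colength of the conductor of $\nu$ in $\cO_C$. After further blow-ups, the strict transform of $S_0$ in $\wt S$ is $C$. Thus $\dv_{\wt S}(s)=C+\Xi$, where $\Xi$ is effective and contains every exceptional curve.

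Work over $\Spec\widehat\cO_{S,x}$. Let $\theta_1$ and $\beta_1$ be the degrees of $\tilde\iota^*\Theta$ and $\tilde\iota^*\Gamma$ on the generic fiber over $k[[s]]$, and put $\theta_0:=\tilde\iota^*\Theta\cdot C$. Then $\theta_1=\tilde\iota^*\Theta\cdot(C+\Xi)$. The divisor $-\Theta$ is the pull-back of an ample $\Q$-divisor on $X$, and $\Xi$ is not contracted in $X$. Hence
\begin{equation}\label{gap}
\theta_0-\theta_1=-\tilde\iota^*\Theta\cdot\Xi>0 .
\end{equation}

\emph{Step 2: Frobenius.} Let $q$ be a power of $p$ such that all these data are defined over $\mathbb F_q$. Let $\iota_q$ be the composite of $\iota$ with the $q$-power Frobenius endomorphism of $S$ over $k$. This multiplies the pull-backs of all our divisors by $q$.

The divisor of $\iota_q^*h$ on $\Spec\widehat\cO_{S,x}$ is finite and flat over $k[[s]]$, of some degree $m$. So $\iota_q$ defines a $k[[s]]$-point of the relative scheme $Z_m(S/\A^1,0)$. Denote its special point by $\zeta_1\in Z_m(S_0,0)$ and its geometric generic point by $\zeta_\eta$.

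The arcs of $\zeta_\eta$ avoid $Y'$, so their lifts avoid $E$. By \eqref{theta},
\[
\deg_{\zeta_\eta}\Gamma=q\beta_1,\qquad\deg_{\zeta_\eta}R=q(\theta_1-\beta_1).
\]
Let $\mathcal G\subset Z_m(S/\A^1,0)$ be the constructible set of points over $s\ne0$ with $\deg\Gamma=q\beta_1$. Apply Lemma \ref{jets} to the geometric generic fiber of $s$, and take the connected component of $\wt Z$ through a lift of $\zeta_\eta$. Its image is an irreducible subset of the geometric generic fiber of $\mathcal G$. It contains $\zeta_\eta$ and has dimension $Nrm-q(\theta_1-\beta_1)$. By semicontinuity of fiber dimension, the fiber of $\overline{\mathcal G}$ over $s=0$ has at least this dimension at $\zeta_1$.

On that fiber impose $x\in P$, and then $(u,v)(x)=o$. These are $N+2$ equations, all satisfied by $\zeta_1$. We obtain an irreducible closed set $D_1\subset Z_m(S_0,0)\cap\overline{\mathcal G}$ through $\zeta_1$ with
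\[
\dim D_1\ge Nrm-q(\theta_1-\beta_1)-(N+2).
\]

\emph{Step 3: passing to the normalization.} The pull-back morphism $\nu^*:Z_m(S_0,0)\to Z_m(C,0)$ has fibers of dimension at most $(N+2)\lambda$. Indeed, local equations at $x$ of two divisors with the same pull-back differ by a unit on $C$. Only its class modulo the conductor matters, which gives at most $\lambda$ parameters. For a fixed Cartier divisor $Q$ on $S_0$, the snake lemma embeds the kernel of $\cO_Q\to\cO_{\nu^*Q}$ in $\nu_*\cO_C/\cO_{S_0}$. So each of the $N+1$ coordinates gives at most $\lambda$ more parameters.

Over the locus $\{P\ge\Sigma\}$, the truncation map $Z_m(C,\Sigma)\to Z_m(C,0)$ has Zariski local sections. To construct one, lift $u$ and $v$ arbitrarily. Then correct $v$ by means of the isomorphism
\[
h:\cO_C(-(r-1)P)|_\Sigma\longrightarrow\cO_C(-rP)|_\Sigma .
\]
Apply such a section near $\nu^*\zeta_1$ to $\nu^*D_1$. We get an irreducible constructible set $D\subset Z_m(C,\Sigma)$ with
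\begin{equation}\label{lower}
\dim D\ge Nrm-q(\theta_1-\beta_1)-(N+2)(\lambda+1).
\end{equation}
It contains a point $\zeta_0$, coming from $\zeta_1$, whose divisor is supported in $\Sigma$ and which has $\theta(\zeta_0)=q\theta_0$.

\emph{Step 4: comparison.} Let $\zeta\in D$ be a closed point. It comes from a point of $D_1$, which is the special point of a $k[[\epsilon]]$-point of $\overline{\mathcal G}$ with generic point in $\mathcal G$. Away from $x$, the map $s$ is smooth and $\nu$ is an isomorphism. So the proof of Lemma \ref{wedge} represents this $k[[\epsilon]]$-point by a wedge at each unmarked point of $\zeta$. The total order of $\Gamma$ on the generic fibers of these wedges is at most $q\beta_1$.

Combine these wedges with constant wedges at $\tau_1,\dots,\tau_d$, whose centers lie over $o$. This shows that $\zeta\in\overline{\cA(\theta,\beta)}$ for some $\theta$ and some $\beta\le q\beta_1$. As $D$ is irreducible, it lies in one such closure. Proposition \ref{upper} now gives
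\[
\dim D\le N(rm+d)-q\theta_0+q\beta_1 .
\]
Comparing with \eqref{lower}, we find
\[
q(\theta_0-\theta_1)\le Nd+(N+2)(\lambda+1).
\]
The right side does not depend on $q$. For large $q$ this contradicts \eqref{gap}.
\end{proof}

\section{Global stability of nefness: Proofs of Main Theorems \ref{mainA}, \ref{mainB} and \ref{mainC}}

We return to the complex numbers.

\subsection{Stability of negative contractions}

\begin{prop}\label{critical}
In Setting \ref{setting}, let $t$ be a regular function on $Y$. Then the restriction of $t\circ\psi$ to some stratum $V_I$ has a critical point on $\psi^{-1}(y)$.
\end{prop}

\begin{proof}
Suppose not. We verify $(\star)$, which contradicts Theorem \ref{IW}. Let $T$ be an irreducible component of $V_I\cap\psi^{-1}(y)$, and let $W$ be the connected component of $V_I$ containing it.

The vanishing cycles of $\Q_W$ for the function $t\circ\psi-t(y)$ are zero along $\psi^{-1}(y)$. Vanishing cycles commute with proper direct image, and they are nonzero for a nonzero complex supported at $y$. Hence
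\begin{equation}\label{nopoint}
R\psi_*\Q_W\text{ has no nonzero direct summand supported at }y .
\end{equation}

Among the irreducible closed subsets of $W$ containing $T$, choose $T^*$ with $\delta(T^*)$ maximal. By Lemma \ref{support} and \eqref{nopoint}, no such maximizer is contracted to $y$. In particular, $T$ is not a maximizer. Put $M:=\mu(T^*)$, $n:=\dim M$ and $f:=\dim(M\cap F)$. Then $n=\dim\psi(T^*)\ge1$, and
\begin{equation}\label{first}
2\dim T^*-n\ge2\dim T+1 .
\end{equation}

By Lemma \ref{support}, a shift of $IC_{\phi(M)}$ is a summand of $R\psi_*\Q_W$. Since $\phi$ is an isomorphism away from $y$, the decomposition theorem for $\mu$ shows that a shift of $IC_M$ is a summand of $R\mu_*\Q_W$. So a shift of $R\phi_*IC_M$ is a summand of $R\psi_*\Q_W$. By \eqref{nopoint}, we get $R\phi_*IC_M\cong IC_{\phi(M)}$. Taking the stalk at $y$ gives
\[
\mathbb H^i(M\cap F,IC_M[-n])=0\quad\text{for }i\ge n .
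\]

Let $\sigma:\wt M\to M$ be a projective resolution. The natural map $\Q_M\to R\sigma_*\Q_{\wt M}$ factors through $IC_M[-n]$ by \cite{BBFGK95}. The $f$-th power of an ample class on $M\cap F$ stays nonzero on $\sigma^{-1}(M\cap F)$. Indeed, it is positive on an $f$-dimensional subvariety dominating an $f$-dimensional component of $M\cap F$. Thus the group above is nonzero for $i=2f$, and so $n\ge2f+1$. With \eqref{first}, this gives $\dim T^*-\dim T\ge f+1$.
\end{proof}

\begin{lemm}\label{analytic}
Proposition \ref{critical} remains true when $(Y,y)$ is a normal complex analytic germ, the other data of Setting \ref{setting} are analytic, and $t$ is holomorphic.
\end{lemm}

\begin{proof}
We turn an analytic counterexample into an algebraic one. Choose a finite map $u:(Y,y)\to(\C^N,0)$, and put $\cO:=\C\{u\}$. By relative GAGA, $V$ comes from a regular closed subscheme of some $\PP^n_\cO$, which we still call $V$. It carries the following data.
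\begin{enumerate}[(i)]
\item A finite affine open cover of $\PP^n_\cO$, and $n$ equations for $V$ on each member.
\item The function $t$, and line bundles with sections defining the $\Gamma_i$, the components of $E$, and the ramification divisor $R$. The ideal of $R$ is the zeroth Fitting ideal of $\Omega_{V/\cO}$.
\item Sections generating $\cO_V(-e(R+\Gamma-E))$ for some $e>0$. The map they define factors through a closed subscheme of projective space which is finite over $\{u\ne0\}$.
\item Coprime elements $d_1,d_2$ of the maximal ideal of $\cO$, such that $E$ lies over $\{d_1=d_2=0\}$ and $V$ is finite over the complement of this set.
\end{enumerate}
These data and the stated properties, except coprimality, descend to a finitely generated $\C[u]$-subalgebra $A\subset\cO$. They are then preserved by any base change. Let $\cO^h$ be the henselization of $\C[u]$ at the origin. By Artin approximation \cite[Theorem 1.10]{Ar69}, for every $j$ there is a $\C[u]$-homomorphism $A\to\cO^h$ which agrees with the inclusion modulo $(u)^j$. Base change gives a projective $\cO^h$-scheme $V'$ with data (i)--(iv), agreeing with the original ones modulo $(u)^j$.

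Take $j$ large. At each closed point, $V'$ has dimension at least $N$ by (i), and it has the same tangent space as $V$. So $V'$ is regular of dimension $N$. Its closed fiber is connected, so $V'$ is irreducible. Along the closed fiber, the normal crossing condition on $\Gamma$ and the nonvanishing of $dt$ on the strata are first order conditions, so they persist. The sections in (ii) and the function $d_1$ stay nonzero on $V'$. The elements $d_1,d_2$ stay coprime, since they remain part of a system of parameters. By (iv), $V'$ is generically finite over $\cO^h$, and by (ii) the new divisor $R'$ is a canonical divisor on it.

Spread $V'$ out over a small affine \'etale neighborhood of $0\in\A^N$, and take the Stein factorization $V'\to Y'$. By (iv), the new divisor $E'$ is exceptional. By (iii), $-(K_{V'}+\Gamma'-E')$ is semiample, and it is numerically trivial on all fibers except the original closed fiber. On that fiber it is unchanged. This contradicts Proposition \ref{critical}.
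\end{proof}

\begin{theo}\label{horizontal}
Let $\pi:(\cX,B)\to\Delta$ be a log canonical family of pairs with a simultaneous resolution $\mu:V\to\cX$. Let $\phi:\cX\to\cY$ be a projective bimeromorphic morphism over $\Delta$ onto a normal variety, with $-(K_\cX+B)$ $\phi$-ample. Then every irreducible component of $J:=\phi(\Exc\phi)$ maps onto $\Delta$.
\end{theo}

\begin{proof}
Put $\psi:=\phi\circ\mu$. By \eqref{crepant}, the divisor $-(K_V+\Gamma-E)$ is semiample locally over $\cY$. It fails to be numerically trivial exactly on the fibers over $J$.

Suppose that a component of $J$, of dimension $b$, does not map onto $\Delta$. By properness it lies in one fiber, say $\{t=0\}$. Replace $\cY$ by a small neighborhood of a general point of this component. Choose a holomorphic map $\Lambda:\cY\to\C^b$ which restricts to an open embedding on $J$. Put $N:=\dim\cX-b$.

By Sard's theorem and the fiber dimension theorem, we can choose $a\in\Lambda(J)$ with the following properties.
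\begin{itemize}
\item It is a regular value of $\Lambda\circ\psi$ on every $V_I$ and on every $V_I\cap\{t=0\}$.
\item The locus over which $\psi$ is not an isomorphism meets $\Lambda^{-1}(a)$ in dimension at most $N-2$. The preimage in $V$ of this intersection has dimension at most $N-1$.
\end{itemize}
Let $y$ be the point of $J$ over $a$. Consider the manifold $V':=(\Lambda\circ\psi)^{-1}(a)$, the restrictions of $\Gamma$ and $E$, and the germ at $y$ of the Stein factorization of $V'\to\Lambda^{-1}(a)$. Since $K_{V'}=K_V|_{V'}$, these data form an analytic instance of Setting \ref{setting}.

The strata of $V$ are smooth over $\Delta$. So, by the choice of $a$, the function $t$ has no critical point along $\psi^{-1}(y)$ on any stratum of $V'$. This contradicts Lemma \ref{analytic}.
\end{proof}

\subsection{Stability of nefness for projective and K\"ahler families}
The following form of Theorems \ref{mainA} and \ref{mainB} requires $L$ to be nef on one fiber only.

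\begin{theo}\label{global}
Let $\pi:(\cX,B)\to\Delta$ be a log canonical family of pairs which admits a simultaneous resolution. Assume that
\begin{enumerate}[\rm(a)]
\item $\pi$ is projective, or
\item $\cX$ is K\"ahler and every $(X_t,B_t)$ is a klt pair.
\end{enumerate}
Let $L$ be a $\Q$-line bundle, and put $H:=K_\cX+B+L$. If $L_{t_1}$ is nef and $H_{t_1}$ is not nef for some $t_1\in\Delta$, then no $H_t$ is nef.
\end{theo}

\begin{proof}
We may assume $t_1=0$. Over a smaller disk, we first construct a contraction $\phi:\cX\to\cY$ onto a normal variety which contracts a curve of $X_0$, and for which both $-H$ and $-(K_\cX+B)$ are $\phi$-ample. Ampleness on fibers is an open condition, so it is enough to check it on the fibers of $\phi$ contained in $X_0$.

In case (a), $H$ is nonnegative on the $(K_\cX+B)$-nonnegative part of the cone in Theorem \ref{cone}, because $L_0$ is nef. So $H$ is negative on some $(K_\cX+B)$-negative extremal ray. The contraction of this ray has the required properties.

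In case (b), choose a K\"ahler class $\omega$ on $X_0$, scaled so that $H_0+\omega$ is nef but not K\"ahler. Apply Theorem \ref{HX} to the K\"ahler class $L_0+\omega$. We get a contraction $g:X_0\to Y_0$ which is not an isomorphism. On its fibers, $-H_0$ and $-(K_{X_0}+B_0)$ have the K\"ahler classes $\omega$ and $L_0+\omega$, so both are $g$-ample. Relative Kawamata--Viehweg vanishing gives $R^1g_*\cO_{X_0}=0$. Extend $g$ by Theorem \ref{extend}, and let $\phi$ be the Stein factorization of the extension.

If $\dim\cY<\dim\cX$, all fibers of $\phi$ have positive dimension. Otherwise $\phi$ is bimeromorphic and Theorem \ref{horizontal} applies. In both cases $\phi$ contracts a curve in $X_t$ for every small $t$, and $H$ has negative degree on it.

Now take any relatively compact subdisk of the original disk containing $0$. By Theorem \ref{cycles}, one irreducible component of the relative cycle space contains such curves for uncountably many $t$. Being proper, it maps onto the subdisk. The degree of $H$ is constant on this component. Thus every fiber contains an effective $1$-cycle of negative $H$-degree.
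\end{proof}

\section{Applications: nef cones, semiampleness and sharpness of the hypotheses}

\subsection{Nef cones of log Fano pairs}

\begin{coro}\label{fano}
Let $\pi:(\cX,B)\to\Delta$ be a log canonical family of pairs which admits a simultaneous resolution, with $-(K_\cX+B)$ $\pi$-ample. If a line bundle $D$ on $\cX$ is nef (resp.\ ample) on one fiber, then it is nef (resp.\ ample) on all fibers.
\end{coro}

\begin{proof}
Fix $t_1\in\Delta$. For a small rational $\varepsilon>0$, the $\Q$-line bundle $L:=\varepsilon D-(K_\cX+B)$ is ample on $X_{t_1}$, and $K_\cX+B+L=\varepsilon D$. If $D$ is nef on some fiber, Theorem \ref{global} shows that $D_{t_1}$ is nef. For ampleness, apply this to a multiple of $D+\varepsilon'(K_\cX+B)$, with $\varepsilon'>0$ small and rational.
\end{proof}

\subsection{Global stability of semiampleness}
Given Theorem \ref{mainA}, the argument of \cite[Corollary 1.2]{LRW25} carries over to singular fibers.

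\begin{coro}\label{semiample}
Let $\pi:\cX\to\Delta$ be a projective family with canonical singularities and a simultaneous resolution $\mu:V\to\cX$. Let $L$ be a $\pi$-semiample line bundle. If $K_{X_t}+L_t$ is semiample for one $t$, then it is semiample for all $t$.
\end{coro}

\begin{proof}
We may work over a relatively compact subdisk. Since $\cX$ has rational singularities, $\mu_*\cO_{V_t}=\cO_{X_t}$. So $X_t$ is normal and $V_t\to X_t$ is birational. The components of $E$ dominate $\Delta$, so $E|_{V_t}$ is exceptional over $X_t$. As $\Gamma=0$, it follows that $X_t$ has canonical singularities and that
\[
h^0\big(X_t,m(K_{X_t}+L_t)\big)=h^0\big(V_t,m(K_{V_t}+\mu^*L_t)\big)
\]
for sufficiently divisible $m$. The right side does not depend on $t$, by Siu's invariance of semipositively twisted plurigenera \cite[Corollary 0.2]{Si02}.

By Theorem \ref{mainA}, every $K_{X_t}+L_t$ is nef. Its numerical dimension is determined by intersection numbers with a $\pi$-ample class, so it is constant. Hence the Iitaka and numerical dimensions agree on every fiber. Choose a general effective $\Q$-divisor $D\sim_\Q L_t$, so that $(X_t,D)$ is klt. A nef klt log canonical divisor for which these two dimensions agree is semiample \cite[Theorem 6.1]{Ka85}.
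\end{proof}

\subsection{Sharpness of the hypotheses}

\begin{exam}\label{ex1}
\emph{A simultaneous resolution is needed.} Totaro \cite{To12} constructs a family of Gorenstein terminal Fano varieties with a line bundle $D$ which is nef on the general fiber and not on $X_0$. For small $\varepsilon>0$, the $\Q$-line bundle $L:=\varepsilon D-K_\cX$ is relatively ample near $X_0$, and $K_\cX+L=\varepsilon D$.
\end{exam}

For the other examples, let $\mathcal S\to\Delta$ be the standard smooth degeneration of $\PP^1\times\PP^1$ to the Hirzebruch surface $\mathbb F_2$. Here $-K_{\mathcal S}$ is nef on all fibers. One of the two rulings gives an effective divisor $D$ on $\mathcal S$ which contains no fiber, is nef on $S_t$ for $t\ne0$, and has degree $-1$ on the negative section of $S_0$.

\begin{exam}\label{ex2}
\emph{The strata of $\Gamma$ must be smooth over $\Delta$}; compare \cite{dFH11}. Take $\cX=\mathcal S$, $B=\varepsilon D$ and $L=-K_{\mathcal S}$. The family is smooth and the pair is klt for small $\varepsilon$, but $K_\cX+B+L=\varepsilon D$.
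\end{exam}

\begin{exam}\label{ex3}
\emph{Log canonicity is the exact threshold.} Let $\cX\to\mathcal S$ be the $\PP^1$-bundle compactifying the total space of $\cO(D)$, with zero section $\Gamma_0$ and section at infinity $\Gamma_\infty$. Put $B:=(1+\varepsilon)\Gamma_0+\Gamma_\infty$, and let $L$ be the pull-back of $-K_{\mathcal S}$. The identity is a simultaneous resolution, and $K_\cX+B+L=\varepsilon\Gamma_0$. Since $\Gamma_0|_{\Gamma_0}=D$, this class is nef exactly for $t\ne0$.

The conclusion also fails with $B=L=0$. Put $\mathcal N:=\cO(D-K_{\mathcal S})$. A smooth plane quartic $Q$ defines a bundle of affine cones in the total space of $\mathcal N^{\oplus3}$. Let $\cX\to\mathcal S$ be the corresponding bundle of projective cones; it is normal and Gorenstein. Blowing up the vertices gives a $\PP^1$-bundle $V$ over $\mathcal S\times Q$. The exceptional divisor $\Gamma_0$ is a section with normal bundle $\mathcal N\boxtimes\cO_Q(-1)$. Since $K_Q=\cO_Q(1)$, adjunction shows that $K_V+2\Gamma_0$ is the pull-back of $D$. So $V\to\cX$ is a simultaneous resolution with $\Gamma=2\Gamma_0$, and $K_{X_t}$ is nef exactly for $t\ne0$.
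\end{exam}

\begin{thebibliography}{BBFGK95}

\bibitem[Ar69]{Ar69} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).

\bibitem[BBFGK95]{BBFGK95} G. Barthel, J.-P. Brasselet, K.-H. Fieseler, O. Gabber, L. Kaup, \emph{Rel\`evement de cycles alg\'ebriques et homomorphismes associ\'es en homologie d'intersection}, Ann. of Math. 141 (1995).

\bibitem[BBD82]{BBD82} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[CRW26]{CRW26} J. Chen, S. Rao, K. Wang, \emph{Matsumura's extension problem for pluricanonical forms in K\"ahler families I: the smooth and essentially Moishezon cases}, arXiv:2609.40040.

\bibitem[CLZ25]{CLZ25} S. R. Choi, Z. Li, C. Zhou, \emph{Variation of cones of divisors in a family of varieties -- Fano type case}, arXiv:2504.04109.

\bibitem[dCM02]{dCM02} M. A. de Cataldo, L. Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

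\bibitem[dFH11]{dFH11} T. de Fernex, C. Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. 651 (2011).

\bibitem[DL99]{DL99} J. Denef, F. Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. 135 (1999).

\bibitem[Dr02]{Dr02} V. Drinfeld, \emph{On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[EMY03]{EMY03} L. Ein, M. Musta\c{t}\u{a}, T. Yasuda, \emph{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. 153 (2003).

\bibitem[Fj78]{Fj78} A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. RIMS 14 (1978).

\bibitem[Fu24]{Fu24} O. Fujino, \emph{Cone and contraction theorem for projective morphisms between complex analytic spaces}, MSJ Memoirs 42; arXiv:2209.06382.

\bibitem[GK00]{GK00} M. Grinberg, D. Kazhdan, \emph{Versal deformations of formal arcs}, Geom. Funct. Anal. 10 (2000).

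\bibitem[HX26]{HX26} C. Hacon, L. Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.

\bibitem[Io86]{Io86} P. Ionescu, \emph{Generalized adjunction and applications}, Math. Proc. Cambridge Philos. Soc. 99 (1986).

\bibitem[Ka85]{Ka85} Y. Kawamata, \emph{Pluricanonical systems on minimal algebraic varieties}, Invent. Math. 79 (1985).

\bibitem[KM92]{KM92} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).

\bibitem[La26]{La26} A. Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[LLR26]{LLR26} M.-L. Li, X.-L. Liu, S. Rao, \emph{Deformation invariance of canonical nefness in smooth K\"ahler morphisms}, arXiv:2609.14435.

\bibitem[LRW25]{LRW25} M.-L. Li, S. Rao, K. Wang, \emph{Deformation of nef adjoint canonical line bundles}, arXiv:2510.23967.

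\bibitem[Mo79]{Mo79} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979).

\bibitem[Sh02]{Sh02} V. V. Shokurov, \emph{Letters of a bi-rationalist IV: Geometry of log flips}, arXiv:math/0206004.

\bibitem[Si02]{Si02} Y.-T. Siu, \emph{Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, in Complex Geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem[To12]{To12} B. Totaro, \emph{Jumping of the nef cone for Fano varieties}, J. Algebraic Geom. 21 (2012).

\bibitem[Wi91a]{Wi91a} J. A. Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. 417 (1991).

\bibitem[Wi91b]{Wi91b} J. A. Wi\'sniewski, \emph{On deformation of nef values}, Duke Math. J. 64 (1991).

\bibitem[Wi09]{Wi09} J. A. Wi\'sniewski, \emph{Rigidity of the Mori cone for Fano manifolds}, Bull. Lond. Math. Soc. 41 (2009).

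\end{thebibliography}
\end{document}
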